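# Exact Inference for Event Studies with Factors of Any Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study staggered adoption designs in which untreated outcomes follow an interactive fixed effects model with at most $r$ factors. Standard inference in this model requires the factors to be stronger than the noise. We show that no such condition is needed. With Gaussian errors and a serial covariance common to all cohorts, the least squares criterion is stochastically bounded by the chi-square distribution with the textbook degrees of freedom. The bound holds for all factors and loadings, and it is sharp. It yields a pre-trends test and a confidence region for heterogeneous treatment effects whose size is exact. The proof rests on an identity: under staggered adoption, fitting the factor model is itself a synthetic control problem. That problem is NP-hard, but a semidefinite relaxation keeps the exact size and solves it whenever the factors dominate the noise.

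**Keywords**: event studies, interactive fixed effects, weak factors, synthetic control, rank tests.

**JEL Codes**: C12, C21, C23, C38.

## 1 Introduction

Interactive fixed effects are a standard model for failures of parallel trends (Bai, 2009; Xu, 2017). When adoption is staggered and cohorts are large, the model can be estimated from cohort averages (Callaway and Tsyawo, 2023). Arkhangelsky and Samkov (2024), henceforth AS, do this with their Sequential Synthetic Difference-in-Differences estimator. They prove that it matches an oracle regression on the true factors, provided the weakest factor lies well above the noise. They leave the transition to weaker factors open.

That transition is hard to avoid. Researchers turn to factor models when pre-trends look suspicious but are imprecisely estimated. A cautious choice of the number of factors also creates factors of strength zero. In both cases the usual normal and chi-square approximations fail.

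Our main result is that the classical chi-square critical values nevertheless remain valid. Fit the model by generalized least squares to the untreated cells, and count degrees of freedom as cells minus parameters. The minimized criterion is then stochastically no larger than the corresponding chi-square variable. This holds for any numbers of cohorts and periods, and for factors that are strong, weak, collinear or absent. The bound is approached under strong factors, so no smaller critical value is possible.

The key step answers another question raised by AS: why use synthetic control weights rather than estimate the factor model directly? We show that these are one optimization problem. The least squares criterion equals the smallest total pre-treatment imbalance attainable by an orthonormal system of synthetic control contrasts. The identity gives both the chi-square bound and a convex program for computing a valid statistic.

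These results relate to three literatures.

First, they add to work on weak factors in causal panels. Armstrong, Weidner and Zeleneev (2022) give bias-aware intervals for a common coefficient in large panels. Alexopoulos (2026) treats the counterfactual error as a sensitivity parameter. We allow unrestricted effect heterogeneity, a short panel, and no bound on bias.

Second, they extend the theory of rank tests. For a fully observed matrix, the bound is due to Schott (1984) and, in the form of the subvector Anderson–Rubin test, to Guggenberger, Kleibergen, Mavroeidis and Chen (2012). With missing cells there is no singular value decomposition to work with. The known result there is a chi-square limit at regular points (Shapiro, Xie and Zhang, 2019). Our proof combines the sequential ordering of AS with the conditioning device of Kleibergen (2005). A related geometric fact, which we do not use, is that varieties defined by nested rank conditions of this kind are minimal submanifolds (Lee, Park and Yeon, 2025; arXiv:2612.42586).

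Finally, they bear on computation. Low-rank approximation is NP-hard for general missing patterns (Gillis and Glineur, 2011). We show that it stays hard for staggered ones. Our convex program is the relaxation of Gilman, Burer and Balzano (2022) with added support constraints, and we give an explicit condition for its exactness. Unlike nuclear norm methods (Athey et al., 2021), it involves no penalty.

The analysis has three limitations. It requires an upper bound on the number of factors. It requires a serial covariance that is common across cohorts, a Kronecker structure that the results for complete matrices also use. And when factors are weak, our interval for a single average effect is a projection of the joint region, so it can be conservative.

Section 2 describes the model and procedures, Section 3 states the results, Section 4 discusses extensions, and Section 5 concludes. Proofs are in the Appendix.

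**Notation:** We write $[k]=\{1,\dots,k\}$ and identify $\mathbb R^k$ with the vectors that vanish after coordinate $k$. The orthogonal projection on $H$ is $P_H$, and $H\ominus H'$ is the orthogonal complement of $H'$ in $H$. For a matrix $M$, $\sigma_r(M)$ is its $r$-th largest singular value, $M^+$ is its pseudoinverse, and $\|M\|_\Omega^2=\sum_{(i,t)\in\Omega}M_{it}^2$.

## 2 Methodology

### 2.1 Setup

There are cohorts $i=0,\dots,N$ and periods $t=0,\dots,T$. Cohort $i$ has $n_i$ units and average outcome $Y_{it}$, and $n=\sum_i n_i$. It is untreated through period $T_i$. We list late adopters first, so that $T=T_0\ge T_1\ge\dots\ge T_N$, and assume $T_N<T$. Let $N_t=\#\{i\ge1:T_i\ge t\}$.

**Assumption 2.1 (Interactive Fixed Effects).** *For some $r\ge1$ with $N_T\ge r$ and $T_N\ge r$,*
$$
Y_{it}=\alpha_i+\beta_t+\theta_i^\top\psi_t+\tau_{it}\mathbf 1\{t>T_i\}+\epsilon_{it},\qquad \theta_i,\psi_t\in\mathbb R^r .
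$$
*The adoption dates and all parameters are nonrandom.*

Nothing is assumed about $\theta_i$ and $\psi_t$, so $r$ is only an upper bound. The two inequalities concern the design alone. They can be met by dropping the earliest adopters and the last periods.

We consider two conditions on $\epsilon_i=(\epsilon_{i0},\dots,\epsilon_{iT})^\top$.

**Assumption 2.2 (Gaussian Errors).** *The $\epsilon_i$ are independent $N(0,\Sigma/n_i)$ vectors, where $\Sigma\succ0$ is known.*

**Assumption 2.3 (Large Cohorts).** *The design is fixed, $n\to\infty$, and $n_i/n\to\pi_i>0$. The vectors $\sqrt{n_i}\,\epsilon_i$ converge jointly in law to independent $N(0,\Sigma)$ vectors with $\Sigma\succ0$. An estimator $\hat\Sigma$ satisfies $\hat\Sigma\to_p\bar\Sigma\succeq\Sigma$. The parameters may vary arbitrarily with $n$.*

It is convenient to remove the additive effects and whiten the errors. For $i,t\ge1$, let $\tilde Y_{it}=Y_{it}-Y_{0t}-Y_{i0}+Y_{00}$. Under Assumption 2.2, the errors in $\tilde Y_{it}$ and $\tilde Y_{js}$ have covariance $\Gamma_{ij}\Lambda_{ts}$, where
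$$
\Gamma_{ij}=\frac{\mathbf 1\{i=j\}}{n_i}+\frac1{n_0},\qquad \Lambda_{ts}=\Sigma_{ts}-\Sigma_{t0}-\Sigma_{0s}+\Sigma_{00}.
$$
Let $F$ and $\Phi$ be the inverses of the lower triangular Cholesky factors of $\Gamma$ and $\Lambda$. Arrange candidate effects in a matrix $\tau$ that vanishes on untreated cells, and put $X(\tau)=F(\tilde Y-\tau)\Phi^\top$. At the true effects,
$$
X=L+Z,\qquad \operatorname{rank}L\le r, \tag{2.1}
$$
and $Z$ has independent standard normal entries. We call (2.1) the normal form. Under Assumption 2.3 we build it from $\hat\Sigma$.

The untreated cells form a staircase, $\Omega=\{(i,t):i\in[N],\ t\in[T_i]\}$. Since $F$ and $\Phi$ are triangular, $X(\tau)$ does not depend on $\tau$ on $\Omega$. Define
$$
Q=\inf_{\operatorname{rank}M\le r}\|X-M\|_\Omega^2,\qquad d=|\Omega|-r(N+T-r)=\sum_{t=r+1}^T(N_t-r).
$$
This is the generalized least squares (GLS) criterion for Assumption 2.1. It equals the infimum of $\sum_i n_i\,e_i^\top\Sigma_{(i)}^{-1}e_i$, where $e_i$ collects the untreated residuals of cohort $i$ and $\Sigma_{(i)}$ is the matching block of $\Sigma$. Indeed, profiling the additive effects out of the full-panel criterion gives $\|X(\tau)-M\|_F^2$, and the free effects then absorb the treated cells.

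We are interested in effects up to a horizon $K\ge0$. Let $\Omega^+=\{(i,t)\in[N]\times[T]:t\le T_i+K+1\}$, and call the $q$ cells of $\Omega^+\setminus\Omega$ the targets. On $\Omega^+$, $X(\tau)$ depends only on the target effects. From now on, $\tau\in\mathbb R^q$ denotes these effects.

Finally, $\Omega$ is a union of maximal rectangles $[I_p]\times[J_p]$, with $I_1>\dots>I_m$ and $J_1<\dots<J_m$. We write $M_{(p)}$ for the $p$-th such block of $M$. The *strength* $s(M)$ is the smallest value of $\sigma_r$ over the blocks $[I_{p+1}]\times[J_p]$, $p<m$. Each of these holds the pre-treatment outcomes of the controls at one adoption date.

### 2.2 Estimator

Let $x_t\in\mathbb R^{N_t}$ be the untreated part of column $t$ of $X$. We solve a semidefinite program in symmetric $N\times N$ matrices:
$$
\underline Q=\min\sum_{t=1}^T x_t^\top\Pi_tx_t\quad\text{s.t.}\quad
\begin{cases}I\succeq\Pi_1\succeq\dots\succeq\Pi_T\succeq0,\\ \operatorname{tr}\Pi_t=N_t-r,\\ \Pi_t\text{ vanishes outside }[N_t]\times[N_t].\end{cases} \tag{2.2}
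$$
The matrix $\Pi_t$ plays the role of the residual maker for a regression on the loadings among the cohorts untreated in period $t$.

**Algorithm 1.**

1. Solve (2.2). If the $\Pi_t$ are projections, let $\hat L$ have columns $x_t-\Pi_tx_t$ on $\Omega$. If they are not, or if $s(\hat L)=0$, report no point estimate.
2. Visit the targets row by row, from left to right. At $(i,t)$, write the block $[i]\times[t]$ of $\hat L$ as $\begin{pmatrix}A&b\\c^\top&\ast\end{pmatrix}$. Compute the weights $\omega=(A^\top)^+c$ and $\lambda=A^+b$, and impute
$$\hat L_{it}=\omega^\top b+c^\top\lambda-\omega^\top A\lambda .$$
3. Let $\hat\tau$ solve $X(\hat\tau)=\hat L$ on the targets.

Step 2 is the sequential oracle imputation of AS, applied to fitted values. We write $w(\hat L)$ for the largest norm of the weights it uses. We define $w(L)$ in the same way, with $w(L)=\infty$ if $s(L)=0$.

When $s(L)>0$, write $L=\Theta\Psi^\top$ with $r$ columns in each factor. The oracle $\hat\tau^{or}$ minimizes $\|X(\tau)-D\|_{\Omega^+}$ over $\tau$ and over $D$ in the linear space $\mathcal T$ of matrices $\Theta\Psi_1^\top+\Theta_1\Psi^\top$. For $\Sigma=I$, this is the oracle of AS.

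### 2.3 Inference and validation

To validate the model, reject it when $\underline Q>\chi^2_{d,1-\alpha}$, the chi-square quantile. This is the analog of a pre-trends test.

For the effects, let $\underline Q^+(\tau)$ be (2.2) computed from $X(\tau)$ on the staircase $\Omega^+$. The confidence region is
$$
\mathcal C=\{\tau:\underline Q^+(\tau)\le\chi^2_{d+q,1-\alpha}\}.
$$

For an average $\mu^\top\tau$ with $\mu\ne0$, let $\mathcal W$ be the Wald interval around $\mu^\top\hat\tau$. Its standard error is that of the oracle regression with $\hat L$ in place of $L$. Set $\mathcal W=\emptyset$ if there is no point estimate. Fix a constant $\bar w$ and a sequence $\kappa_n\to\infty$, such as $\log n$. We report $\mathcal I=\mathcal W$ if $\hat\tau$ exists, $s(\hat L)>\kappa_n$ and $w(\hat L)\le\bar w$. Otherwise $\mathcal I$ is the convex hull of $\mathcal W\cup\{\mu^\top\tau:\tau\in\mathcal C\}$. Switching on estimated strength follows Andrews and Cheng (2012).

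## 3 Theoretical Analysis

### 3.1 Least squares as synthetic control

We begin with an algebraic fact that holds for all data.

**Proposition 3.1.** *The criterion $Q$ equals each of the following minima:*

1. *the minimum of $\displaystyle\sum_{i=r+1}^N\sum_{t\le T_i}\Big(\sum_{j\le i}h_{ij}X_{jt}\Big)^2$ over orthonormal vectors $h_i\in\mathbb R^i$, $r<i\le N$;*
2. *the minimum of $\displaystyle\sum_{t=r+1}^T\sum_{i\le N_t}\Big(\sum_{s\le t}\lambda_{ts}X_{is}\Big)^2$ over orthonormal vectors $\lambda_t\in\mathbb R^t$, $r<t\le T$;*
3. *the minimum in (2.2) when the $\Pi_t$ are required to be projections.*

*In particular, $\underline Q\le Q$.*

When $h_{ii}\neq0$, the vector $h_i$ is proportional to $(-\omega,1)$. It compares cohort $i$ with a synthetic control built from the cohorts listed before it, which adopt no earlier. Part 1 thus says that least squares chooses all the synthetic controls jointly, to minimize total pre-treatment imbalance. Part 2 says the same of time weights.

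### 3.2 Exact inference

Let $Q_t$ be the criterion computed from periods up to $t$, so that $Q_T=Q$.

**Theorem 3.1.** *Suppose Assumptions 2.1 and 2.2 hold.*

1. *For every $L$, there are independent variables $\xi_t\sim\chi^2_{N_t-r}$ such that, almost surely,*
$$Q_t\le\xi_{r+1}+\dots+\xi_t\qquad\text{for all }r<t\le T.$$
*In particular, $\mathbb P(\underline Q>x)\le\mathbb P(Q>x)\le\mathbb P(\chi^2_d>x)$ for all $x$.*
2. *If $\min_p\sigma_r(L_{(p)})\to\infty$, then $Q$ and $\underline Q$ converge in law to $\chi^2_d$.*

*The same statements hold on $\Omega^+$ at the true $\tau$, with $d+q$ in place of $d$.*

**Corollary 3.1.** *Under the same assumptions, the infimum of $\mathbb P(\tau\in\mathcal C)$ over all parameters is exactly $1-\alpha$. If $d\ge1$, the supremum of the rejection probability of the pre-trends test is exactly $\alpha$.*

Theorem 3.1 needs none of the spanning, strength or bounded-variance conditions of AS. Simply plugging in the true loadings would give a bound with $r(N-r)$ extra degrees of freedom. The theorem says that all of these can be subtracted, even when the loadings cannot be estimated.

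The proof constructs the time weights in Proposition 3.1 one period at a time. Each is fitted on $r$ combinations of the untreated cohorts, and its imbalance is evaluated on the other $N_t-r$. Under staggered adoption the control groups are nested. As a result, each new imbalance involves only noise that no earlier step has used.

**Remark 3.1.** The bound holds jointly over time. The model can therefore be monitored as periods arrive, using any boundary calibrated to the sums of the $\xi_t$.

**Remark 3.2.** The region $\mathcal C$ can be unbounded when factors are weak. Every valid procedure must allow this when identification can fail (Dufour, 1997).

### 3.3 Computation

A local optimizer can overstate $Q$, which would invalidate the test. This difficulty is intrinsic.

**Proposition 3.2.** *Computing $Q$ is NP-hard. This is so even for $r=1$, integer data of polynomial magnitude, and inverse polynomial accuracy.*

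Program (2.2) can be solved to any fixed accuracy in polynomial time, and by Theorem 3.1 it gives tests of the same size. The next result shows that it finds the least squares fit when the factors are visible.

**Theorem 3.2.** *Let $(\Pi_t)$ be a local minimizer in part 3 of Proposition 3.1. Let $R$ have columns $\Pi_tx_t$, and let $\hat L=X-R$ on $\Omega$. If*
$$
\min_p\sigma_r(\hat L_{(p)})>2\sqrt{m+1}\,\|R\|_{op}, \tag{3.1}
$$
*then $(\Pi_t)$ is the unique solution of (2.2), and $\underline Q=Q$. Every global minimizer satisfies (3.1) if $\min_p\sigma_r(L_{(p)})>(2+2\sqrt{m+1})\|Z\|_\Omega$.*

Condition (3.1) can be checked from the data, so it also certifies the output of iterative methods. It involves neither incoherence nor the largest singular value.

### 3.4 Large cohorts and efficiency

Let $\bar L$ be the signal in the normal form built from $\bar\Sigma$.

**Theorem 3.3.** *Suppose Assumptions 2.1 and 2.3 hold.*

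1. *Along every sequence of parameters, the pre-trends test has limiting rejection probability at most $\alpha$. The sets $\mathcal C$ and $\mathcal I$ have limiting coverage at least $1-\alpha$.*
2. *If $s(\bar L)\to\infty$ and $w(\bar L)$ is bounded, then $\hat\tau=\hat\tau^{or}+o_p(n^{-1/2})$. Moreover, $\mathcal C$ has diameter $O_p(n^{-1/2})$.*
3. *If $s(\bar L)/\kappa_n\to\infty$ and $\limsup w(\bar L)<\bar w$, then the endpoints of $\mathcal I$ are within $o_p(n^{-1/2})$ of those of the oracle's Wald interval.*

Since $F$ is of order $\sqrt n$, the conditions in part 2 correspond to the strength and bounded-variance conditions of AS. Under them, Algorithm 1 matches the oracle without a regularization parameter. When $\bar\Sigma=\Sigma$, the oracle is the GLS estimator, so it is efficient among linear unbiased estimators under any serial correlation. Part 1 covers all other parameter sequences.

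## 4 Extensions

**Covariates.** Adoption dates need not be distinct. Cohorts can therefore be split by a discrete covariate, provided the same factor model holds for the resulting groups.

**Estimating the covariance.** Suppose unit-level untreated errors are i.i.d. with covariance $\Sigma$. Suppose also that the sample covariance of the systematic components converges among never-treated units. Then the sample covariance of their outcomes converges to some $\bar\Sigma\succeq\Sigma$, as Assumption 2.3 requires. Unit-level effects are unrestricted if $\tau_{it}$ denotes their in-sample cohort average.

**Unequal covariances.** If $\epsilon_i\sim N(0,\Sigma_i/n_i)$ with known $\Sigma_i$, choose $\Sigma$ with $\Sigma\succeq\Sigma_i$ for all $i$. Adding independent $N(0,(\Sigma-\Sigma_i)/n_i)$ noise to cohort $i$ restores Assumption 2.2. This costs power and makes the procedure randomized.

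**Approximate factor structure.** The quantity $\sqrt Q$ is a distance. If the mean of $X$ is within $\delta$ of a matrix of rank at most $r$ in $\|\cdot\|_\Omega$, the test stays valid with critical value $(\delta+\sqrt{\chi^2_{d,1-\alpha}})^2$. The same adjustment applies to $\mathcal C$.

## 5 Conclusion

Under staggered adoption, least squares with interactive fixed effects is a synthetic control problem with orthonormal weights. This structure makes textbook chi-square critical values exact, whatever the strength of the factors. It also leads to a convex estimator that matches the oracle when factors are strong. Whether a single average effect admits an equally simple exact interval under weak factors is left open here.

## Appendix A: Proofs

Sections A.1–A.3 use only that $\Omega$ is a staircase with $N_T,T_N\ge r$. They therefore also apply to $\Omega^+$.

### A.1 Least squares

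A *chain* is a sequence of subspaces $H_1\supseteq\dots\supseteq H_T$ with $H_t\subseteq\mathbb R^{N_t}$ and $\dim H_t=N_t-r$. The projections feasible in (2.2) are exactly the projections on chains.

**Proof of Proposition 3.1.**

1. Orthonormal vectors $h_i\in\mathbb R^i$ define a chain $H_t=\operatorname{span}\{h_i:r<i\le N_t\}$. Every chain arises in this way. Indeed, $H_{T_i}\cap\mathbb R^i$ has dimension at least $i-r$, so it contains a unit vector $h_i$ orthogonal to $h_{r+1},\dots,h_{i-1}$. Since $\|P_{H_t}x_t\|^2=\sum_{r<i\le N_t}(h_i^\top x_t)^2$, the minima in parts 1 and 3 agree. They are attained by compactness.

2. Call $\Theta\in\mathbb R^{N\times r}$ regular if its top $r\times r$ block is invertible. Regular matrices are dense, so $Q=\inf\|X-\Theta\Psi^\top\|_\Omega^2$ over regular $\Theta$ and all $\Psi$. For regular $\Theta$, the spaces $H_t(\Theta)=\{h\in\mathbb R^{N_t}:h^\top\Theta=0\}$ form a chain. Minimizing over $\Psi$ gives $\sum_t\|P_{H_t(\Theta)}x_t\|^2$.

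3. Every chain is a limit of chains $H_t(\Theta)$. To see this, perturb its vectors $h_i$ so that each $h_{ii}\ne0$. A vector orthogonal to all the perturbed $h_i$ is determined by its first $r$ coordinates. Their orthogonal complement is therefore the column space of a regular $\Theta$, and $H_t(\Theta)$ is spanned by the perturbed $h_i$ with $i\le N_t$.

This proves parts 1 and 3. Part 2 is part 1 for the transposed staircase. ∎

A chain is constant over periods with equal $N_t$. Write $H_{(p)}=H_{J_p}$ and $H_{(m+1)}=\{0\}$, and set
$$
G_{(p)}=H_{(p)}\ominus H_{(p+1)},\qquad U_{(p)}=\mathbb R^{I_p}\ominus H_{(p)} .
$$
The residual $R$ has columns $\rho_t=P_{H_t}x_t$, and the fit $\hat L$ has columns $\ell_t=x_t-\rho_t$. The columns of $\hat L_{(p)}$ lie in the $r$-dimensional space $U_{(p)}$.

**Lemma A.1.** *Suppose the chain is a local minimizer and $g\in G_{(p)}$. Then $R^\top g$ vanishes after period $J_p$, and $\hat L_{(p)}R_{(p)}^\top g=0$.*

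*Proof.* For $t>J_p$ we have $\rho_t\in H_{(p+1)}\perp g$, which is the first claim.

For the second, take $u\in U_{(p)}$ and $\Xi=ug^\top-gu^\top$. The rotation $e^{\varepsilon\Xi}$ fixes $H_{(p+1)}$ pointwise and preserves $\mathbb R^{N_t}$ for $t\le J_p$. It therefore maps the chain to another chain. The derivative of the objective at $\varepsilon=0$ is
$$
-2\sum_{t\le J_p}\rho_t^\top\Xi x_t=2\sum_{t\le J_p}(g^\top\rho_t)(u^\top\ell_t),
$$
because $\rho_t^\top\Xi\rho_t=0$ and $g^\top\ell_t=0$. This vanishes for all $u\in U_{(p)}$, and $U_{(p)}$ contains the columns of $\hat L_{(p)}$. ∎

### A.2 Computation

**Proof of Theorem 3.2.** Write $\varrho=\|R\|_{op}$ and $\sigma=\min_p\sigma_r(\hat L_{(p)})$. By (3.1), there is $\delta>2\varrho^2$ with $\sigma^2/2>2\varrho^2+m\delta$. Define
$$
B=\delta\sum_{l=1}^mP_{H_{(l)}}-RR^\top .
$$
The columns of $R$ lie in $H_{(1)}$, so $B\succeq0$. With $g_p=\dim G_{(p)}$, we have $\operatorname{tr}B=\delta\sum_pp\,g_p-\|R\|_F^2$. Let $E_p$ be the leading $I_p\times I_p$ block of $X_{(p)}X_{(p)}^\top+B-p\delta I$.

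1. We claim that $E_p\succeq0$ with kernel $G_{(p)}$.

   Let $g\in G_{(p)}$. Then $X_{(p)}^\top g=R_{(p)}^\top g$. By Lemma A.1, $X_{(p)}X_{(p)}^\top g$ equals the first $I_p$ coordinates of $RR^\top g$. Also $\sum_lP_{H_{(l)}}g=pg$. Hence $E_pg=0$.

   Now let $y=h+u$, with $h\in H_{(p+1)}$ and $u\in U_{(p)}$. We have
$$
\|X_{(p)}^\top y\|^2\ge\tfrac12\|\hat L_{(p)}^\top u\|^2-\|R_{(p)}^\top y\|^2\ge\tfrac12\sigma^2\|u\|^2-\varrho^2\|y\|^2 .
$$
   Moreover, $y^\top By\ge(p+1)\delta\|h\|^2-\varrho^2\|y\|^2$, where $h=0$ if $p=m$. Therefore
$$
y^\top E_py\ge(\delta-2\varrho^2)\|h\|^2+\big(\tfrac12\sigma^2-2\varrho^2-m\delta\big)\|u\|^2,
$$
   which is positive for $y\ne0$.

2. Let $(\tilde\Pi_t)$ be feasible in (2.2). Ordered matrices with equal traces are equal, so $\tilde\Pi_t$ is constant over periods with equal $N_t$. Put $S_p=\tilde\Pi_{J_p}-\tilde\Pi_{J_{p+1}}$ for $p<m$, and $S_m=\tilde\Pi_T$. Then $0\preceq S_p\preceq I$, $\operatorname{tr}S_p=g_p$, and $S_p$ is supported on $[I_p]\times[I_p]$. The objective equals
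$$
\sum_p\operatorname{tr}(X_{(p)}X_{(p)}^\top S_p)=\sum_p\operatorname{tr}(E_pS_p)-\operatorname{tr}(B\tilde\Pi_1)+\delta\sum_pp\,g_p\ \ge\ \sum_p\operatorname{tr}(E_pS_p)+\|R\|_F^2 .
$$
   So the given chain, whose objective is $\|R\|_F^2$, is optimal. At any optimum the range of $S_p$ lies in $G_{(p)}$. The trace condition then forces $S_p=P_{G_{(p)}}$.

3. For a global minimizer, $\|R\|_{op}\le\sqrt Q\le\|Z\|_\Omega$. Hence $\|\hat L-L\|_\Omega\le2\|Z\|_\Omega$, and Weyl's inequality gives the last claim. ∎

**Proof of Proposition 3.2.** We reduce from positive one-in-three satisfiability, which is NP-complete (Schaefer, 1978). Given triples of indices in $[J]$, it asks for $z\in\{\pm1\}^J$ with $z_a+z_b+z_c=-1$ for every triple $(a,b,c)$.

1. For $r=1$, write the factor as $v=(v_0,z_1,y_1,\dots,z_J,y_J)$. By density and scale invariance we may take $v_0=1$. A cohort with outcomes $x$ on an initial segment of periods reduces the residual sum of squares by $\langle x,\bar v\rangle^2/\|\bar v\|^2$, where $\bar v$ is that segment of $v$.

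   Let $\ell$ be an integer vector on a segment, and let $e_s$ denote coordinate vectors. By Lagrange's identity, the cohorts $\ell_se_t-\ell_te_s$, $s<t$, together reduce the sum by $\|\ell\|^2-\langle\ell,\bar v\rangle^2/\|\bar v\|^2$. Up to a known constant, we can thus add a penalty $\langle\ell,\bar v\rangle^2/\|\bar v\|^2$ to the criterion.

2. Let $p_j$ and $P_j$ be the squared norms of the segments ending at $z_j$ and at $y_j$. For each $j$, add the penalties $(2j)^2v_0^2/p_j$ and $(y_j-v_0)^2/P_j$. Also add one cohort that reduces the sum by $(2jv_0+y_j)^2/P_j$. For each triple, add the penalty $(z_a+z_b+z_c+v_0)^2/P_J$.

   We use the identity
$$
1+\frac{k^2}{p}-\frac{(k+y)^2}{p+y^2}=\frac{(p-ky)^2}{p(p+y^2)} .
$$
   It shows that $Q$ equals a known integer plus $\inf_vf(v)$, where
$$
f(v)=\sum_j\left[\frac{(p_j-2jy_j)^2}{p_jP_j}+\frac{(y_j-1)^2}{P_j}\right]+\sum_{(a,b,c)}\frac{(z_a+z_b+z_c+1)^2}{P_J}.
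$$

3. A satisfying assignment with all $y_j=1$ has $p_j=2j$, so $f=0$.

   Conversely, suppose $f(v)\le\varepsilon^2$ with $\varepsilon=1/(200J^2)$. Then $|y_j-1|\le\varepsilon\sqrt{P_j}$ and $|p_j-2jy_j|\le\varepsilon P_j$. Since $\max(1,y_j^2)\le P_j$, both $|p_j-2j|$ and $|P_j-2j-1|$ are at most $(2j+3)\varepsilon P_j$. Hence $P_j\le6J$, and both differences are at most $30J^2\varepsilon$.

   As $z_j^2=p_j-P_{j-1}$ with $P_0=1$, each $z_j$ is within $60J^2\varepsilon$ of its sign. The signs thus satisfy each equation up to $180J^2\varepsilon+\varepsilon\sqrt{6J}<1$. Being integers, they satisfy it exactly. So computing $Q$ to within $\varepsilon^2/3$ decides the instance. ∎

### A.3 Exact inference

**Proof of Theorem 3.1, part 1.** The spaces $\{h\in\mathbb R^{N_t}:h^\top L=0\}$ decrease in $t$ and have dimension at least $N_t-r$. Working backward from $t=T$, choose a nonrandom chain $(H_t)$ inside them. Let $U_t=\mathbb R^{N_t}\ominus H_t$, which has dimension $r$.

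1. For $t=r+1,\dots,T$ in turn, choose a unit vector $\lambda_t\in\mathbb R^t$ such that
$$
P_{U_t}X\lambda_t=0,\qquad \lambda_t^\top\lambda_s=0\quad(r<s<t).
$$
   These are $t-1$ homogeneous linear equations in $t$ unknowns, so a solution exists. We select it as a measurable function of $P_{U_t}X$ and the earlier $\lambda_s$.

2. Since $P_{U_t}X\lambda_t=0$ and $P_{H_t}L=0$,
$$
\sum_{i\le N_t}\Big(\sum_{s\le t}\lambda_{ts}X_{is}\Big)^2=\|P_{H_t}Z\lambda_t\|^2=:\xi_t .
$$
   Apply part 2 of Proposition 3.1 to the periods up to $t$. It gives $Q_t\le\xi_{r+1}+\dots+\xi_t$ for every $t$.

3. Fix $t$, and let $\mathcal G$ be the $\sigma$-field generated by $(I-P_{H_t})Z$. For $s\le t$ we have $U_s\perp H_s\supseteq H_t$, so $P_{U_s}X$ is $\mathcal G$-measurable. Hence $\lambda_{r+1},\dots,\lambda_t$ are $\mathcal G$-measurable.

   The matrix $P_{H_t}Z$ is independent of $\mathcal G$, and the $\lambda_s$ are orthonormal. Given $\mathcal G$, the vectors $P_{H_t}Z\lambda_s$, $r<s\le t$, are therefore independent standard normal vectors in $H_t$. For $s<t$,
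$$
\xi_s=\|P_{H_t}Z\lambda_s\|^2+\|(P_{H_s}-P_{H_t})Z\lambda_s\|^2,
$$
   and the second term is $\mathcal G$-measurable. Thus $\xi_t$ is $\chi^2_{N_t-r}$ and independent of $(\xi_s)_{s<t}$. ∎

For part 2, suppose each $L_{(p)}$ has rank $r$. Its left kernels $H_{(p)}$ then form a chain. Let $\mathcal K_{(p)}$ be its right kernels, and define
$$
\mathcal N=\bigoplus_pG_{(p)}\otimes\mathcal K_{(p)}\subseteq\mathbb R^\Omega .
$$
This space has dimension $\sum_pg_p(J_p-r)=\sum_{i>r}(T_i-r)=d$.

**Lemma A.2.** *Suppose $Z$ stays bounded and $\min_p\sigma_r(L_{(p)})\to\infty$. Let $R$ and $\hat L$ come from a minimizing chain, and build $\hat{\mathcal N}$ from $\hat L$. Then $P_{\hat{\mathcal N}}-P_{\mathcal N}\to0$ and $R-P_{\mathcal N}Z\to0$.*

*Proof.* The difference $\Delta=\hat L-L$ is bounded on $\Omega$. So $\hat L_{(p)}$ eventually has rank $r$, and its left kernel $\hat H_{(p)}$ belongs to the minimizing chain. Moreover,
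$$
P_{\hat H_{(p)}}L_{(p)}L_{(p)}^+=-P_{\hat H_{(p)}}\Delta_{(p)}L_{(p)}^+\to0 .
$$
The left kernels have equal dimension, so their projections differ by $o(1)$. The same holds for the right kernels, which proves the first claim.

By Lemma A.1, $R\in\hat{\mathcal N}$. Since $\hat L\perp\hat{\mathcal N}$, we get $R=P_{\hat{\mathcal N}}Z+P_{\hat{\mathcal N}}L$. The last term vanishes in the limit, because
$$
P_{\hat H_{(p)}}L_{(p)}P_{\hat{\mathcal K}_{(p)}}=P_{\hat H_{(p)}}\Delta_{(p)}L_{(p)}^+\Delta_{(p)}P_{\hat{\mathcal K}_{(p)}}\to0 .\qquad∎
$$

**Proof of Theorem 3.1, part 2, and Corollary 3.1.** By Lemma A.2, $Q=\|P_{\mathcal N}Z\|^2+o_p(1)$, and the leading term is $\chi^2_d$. By Theorem 3.2, $\underline Q=Q$ with probability tending to one. For the corollary, combine part 1 with the sequence $L=k\Theta\Psi^\top$, where $\Theta$ and $\Psi$ are regular and $k\to\infty$. ∎

### A.4 Large cohorts

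Each block $A$ in step 2 of Algorithm 1 contains one of the blocks that define $s(\hat L)$. By induction, $A$ has rank $r$, $b$ lies in its column space, and $c$ lies in its row space. The imputed value therefore equals $c^\top A^+b$, and the completed block has rank $r$.

**Lemma A.3.** *Let $M=\begin{pmatrix}A&b\\c^\top&e\end{pmatrix}$ and $M'$ be sequences of matrices of rank at most $r$, with weights $(\omega,\lambda)$ and $(\omega',\lambda')$. Suppose that $\sigma_r(A)\to\infty$, that $\omega$ and $\lambda$ are bounded, and that $M'-M$ is bounded outside the corner. Put $h=(-\omega,1)$ and $k=(-\lambda,1)$. Then*
$$
\omega'-\omega\to0,\qquad\lambda'-\lambda\to0,\qquad h^\top(M'-M)k\to0 .
$$
*In particular, $e'-e$ is bounded.*

*Proof.* Eventually $A'$ has rank $r$, and $\|A'^+\|\to0$. The vectors $b'-A'\lambda$ and $c'-A'^\top\omega$ are bounded. Since $\lambda$ lies in the row space of $A$,
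$$
\lambda'-\lambda=A'^+(b'-A'\lambda)-(I-A'^+A')(A-A')^\top(A^\top)^+\lambda\to0 .
$$
The argument for $\omega$ is symmetric. Finally, $h^\top Mk=0$ and $e'=c'^\top A'^+b'$, so
$$
h^\top(M'-M)k=(c'-A'^\top\omega)^\top A'^+(b'-A'\lambda)\to0 .\qquad∎
$$

**Proof of Theorem 3.3.** In the normal form built from $\hat\Sigma$, the noise $Z$ converges in law to a centered Gaussian array with covariance at most the identity. Thus $Z=O_p(1)$, and we may apply the deterministic lemmas on events where $Z$ is bounded.

The signal is $L=\bar LV^\top$, where $V$ is lower triangular and $V\to_pI$. This leaves the left kernels of leading blocks unchanged and moves their right kernels by $o_p(1)$. Hence $s(L)=(1+o_p(1))s(\bar L)$. Likewise, $w(L)=w(\bar L)+o_p(1)$ if $w(\bar L)$ is bounded, and $w(L)\to_p\infty$ if $w(\bar L)\to\infty$.

1. *The test and the region.* Let $Q_\Sigma$ be the criterion computed with the true $\Sigma$. Since $\hat\Sigma\succeq(1-o_p(1))\Sigma$, the GLS form of the criterion gives $\underline Q\le Q\le(1+o_p(1))Q_\Sigma$.

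   The function $\sqrt{Q_\Sigma}$ is 1-Lipschitz in the whitened noise, whatever the signal. That noise can be coupled with a standard Gaussian array up to $o_p(1)$. Theorem 3.1 then bounds the limiting rejection probability by $\alpha$. The same argument on $\Omega^+$ gives the coverage of $\mathcal C$.

2. *The estimator.* Assume the conditions of part 2. By Theorem 3.2, program (2.2) returns the least squares fit with probability tending to one. By Lemma A.2, $\hat L-L=Z-P_{\mathcal N}Z+o_p(1)$ on $\Omega$.

   For each treated cell $(i,t)$, let $h$ and $k$ be formed from the weights of $L$. They annihilate the first $i$ rows of $\Theta$ and the first $t$ rows of $\Psi$, respectively. So every $D\in\mathcal T$ satisfies
$$
h^\top D_{[i]\times[t]}k=0. \tag{A.1}
$$
   This recursion determines $D$ from its values on $\Omega$. The restriction of $\mathcal T$ to $\Omega$ therefore has dimension $r(N+T-r)=|\Omega|-d$. It is orthogonal to $\mathcal N$, so it equals $\mathcal N^\perp$.

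   Consequently, the oracle fit $D$ satisfies $D-L=Z-P_{\mathcal N}Z$ on $\Omega$, and $D-L$ obeys (A.1). Lemma A.3, applied to the targets in order, shows that $\hat L-L$ obeys (A.1) up to $o_p(1)$. The weights are bounded, so $\hat L-D=o_p(1)$ on $\Omega^+$.

   On the targets, $X(\hat\tau)-X(\hat\tau^{or})=\hat L-D$. The linear part of $\tau\mapsto X(\tau)$ on these cells is $\sqrt n$ times a triangular map with bounded inverse. Hence $\hat\tau-\hat\tau^{or}=o_p(n^{-1/2})$.

3. *The diameter.* For any feasible point of (2.2) and any $p$,
$$
\sum_tx_t^\top\Pi_tx_t\ge\operatorname{tr}\big(\Pi_{J_p}X_{(p)}X_{(p)}^\top\big)\ge\sum_{j>r}\sigma_j^2(X_{(p)}).
$$
   The last step holds because $0\preceq\Pi_{J_p}\preceq I$ has trace $I_p-r$.

   Apply this on $\Omega^+$. For $\tau'\in\mathcal C$, every leading rectangle of $X(\tau')$ in $\Omega^+$ is within a fixed distance of a matrix of rank at most $r$. Lemma A.3, applied to the targets in order, gives $X(\tau')-L=O_p(1)$ on $\Omega^+$, uniformly over $\mathcal C$. This completes part 2.

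4. *The Wald interval.* Keep the conditions of part 2. By step 2, $\sqrt n\,\mu^\top(\hat\tau^{or}-\tau)=\langle W,Z\rangle$. Here $W$ is a continuous function of $P_{\mathcal N}$, the weights, $F/\sqrt n$ and $\Phi$. The reported standard error is $\|\hat W\|_F/\sqrt n$, where $\hat W$ is the same function evaluated at $\hat L$. Lemmas A.2 and A.3 give $\hat W-W\to_p0$.

   By compactness, every subsequence has a further subsequence along which $W$ converges in probability to a constant. That constant is nonzero, because its entries on the targets are an invertible transformation of $\mu$. The Wald statistic then has a centered normal limit with variance at most one. So $\mathcal W$ has limiting coverage at least $1-\alpha$, and its endpoints are within $o_p(n^{-1/2})$ of the oracle's.

   Under the conditions of part 3, $s(\hat L)>\kappa_n$ and $w(\hat L)\le\bar w$ with probability tending to one. This proves part 3.

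5. *Coverage of $\mathcal I$.* Every subsequence has a further subsequence of one of two kinds.

   In the first, $s(\bar L)\to\infty$ and $w(\bar L)$ is bounded. Coverage then follows from step 4, since $\mathcal I\supseteq\mathcal W$.

   In the second, $s(\bar L)$ is bounded or $w(\bar L)\to\infty$. Consider the event that $\hat\tau$ exists, $s(\hat L)>\kappa_n$ and $w(\hat L)\le\bar w$. On it, $\hat L$ is a least squares fit, so $\|\hat L-L\|_\Omega\le2\|Z\|_\Omega$. Weyl's inequality gives $s(L)\ge\kappa_n-O_p(1)$. Lemma A.3, with the roles of $L$ and $\hat L$ exchanged, gives $w(L)\le\bar w+o_p(1)$. The event therefore has vanishing probability. Off it, $\mathcal I$ contains the projection of $\mathcal C$, and coverage follows from step 1. ∎
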